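# Exact center of mass rotation and the vortex phase diagram of large two-dimensional quantum droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the state of lowest energy, at fixed angular momentum per atom $\ell$, of a large two-dimensional quantum droplet in a harmonic trap of frequency $\omega$. The minimization is over all order parameters, with no assumption on the shape of the droplet or on its vortices. For atom number $N\to\infty$ and $\omega=O(\ln N/N)$ we obtain the excitation energy with an error that tends to zero, together with all the phase boundaries. Below the first boundary, center of mass excitation is exactly the global minimum. Above it, singly quantized vortices enter one at a time. Phases of multiple quantization and of ghost vortices are absent in this limit.

## I. Introduction

A dilute mixture of two Bose-Einstein condensates can form a liquid drop, in which mean-field attraction is balanced by quantum fluctuations [1,2]. In a harmonic trap such a drop can store angular momentum in two ways. It may orbit the trap center as a whole, like an attractive gas [3], or it may admit vortices, like liquid helium. The yrast problem asks which state has the least energy at a given angular momentum.

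In two dimensions this problem has been studied mainly numerically. Following work on vortex droplets [4,5], Examilioti and Kavoulakis [6] computed the phase diagram in $N$ and $\omega$ for $\ell=1,2,3$. They found center of mass excitation, singly and multiply quantized vortices, and ghost vortices, which share one region of very low density. They also noted that their method cannot certify a global minimum.

Nikolaou, Kavoulakis and Ögren [7] then found mixed states, in which a droplet with vortices orbits the trap center. They estimated the onset of vortices as $N\omega\approx5$ and located it numerically for $\omega=0.05$. Later studies treat rapid rotation [8,9] and components with different order parameters [10]. Approximate thresholds, based on the energy of one vortex, are known for three-dimensional droplets [11] and for a gas with $1/r$ attraction [12].

The point-vortex energy of a rotating bucket is classical [13]. Rigorous vortex thresholds are known for a fixed container [14] and for a trapped repulsive gas [15], whose ground state is exactly symmetric at slow rotation [16]. Reference [17] treats vortices together with the interface of two immiscible condensates. For attractive rotating gases, uniqueness of the ground state is known in limits of small or concentrated mass [18,19]. To our knowledge, no such result covers a large self-bound drop, whose surface is free to deform.

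Here we prove that center of mass excitation is the yrast state up to

$$\omega_c=\frac{\pi}{2\sqrt e\,\lambda N}\left[\ln\frac{\sqrt e\,\lambda^2N}{\pi}+2\gamma+o(1)\right],\qquad \lambda=\min(\ell,1),\tag{1}$$

where $\gamma$ is a vortex-core constant. We also find all the later boundaries in the range $\omega=O(\ln N/N)$. The analogy with a bucket suggests the form of Eq. (1). What is new is the proof that no other state does better, and that below $\omega_c$ the droplet is not deformed at all.

Section II gives the model. Section III describes states close to the ground state, and Sec. IV bounds the energy of vortices from above and below. In Sec. V we add the trap and derive the phase diagram. Section VI is a summary.

## II. Model

We use the symmetric model and the units of Ref. [6],

$$E=\int\left(\tfrac12|\nabla\Psi|^2+\tfrac12\omega^2r^2|\Psi|^2+\tfrac12|\Psi|^4\ln\frac{|\Psi|^2}{\sqrt e}\right),\qquad\int|\Psi|^2=N .$$

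The bulk density is $n_0=e^{-1/2}$. Put $\Psi=\sqrt{n_0}\,\psi$ and $N=\pi n_0R^2$, so that $\psi$ has mass $m=\pi R^2$. Then $E+n_0N/2=n_0\mathcal E$, with

$$\mathcal E[\psi]=G[\psi]+\frac{\omega^2}2\int r^2|\psi|^2,\qquad G[\psi]=\int\tfrac12|\nabla\psi|^2+U(|\psi|),$$

$$U(f)=\tfrac12n_0f^2\,(f^2\ln f^2-f^2+1)\ \ge\ \tfrac12n_0f^2(1-f)^2 .$$

We write $G[\psi;B]$ for the integral over a set $B$, and call the integral of the same density along a circle its line energy. We will use

$$\begin{aligned}&U\ge cf^2\quad(f\le\tfrac12),&&U\ge c(f^2-1)^2\quad(f\ge\tfrac12),\\ &U'\ge cf\quad(f\le\tfrac14),&&U''\ge c\quad(f\ge0.9).\end{aligned}\tag{2}$$

Let $f=|\psi|$, $j=\operatorname{Im}\bar\psi\nabla\psi=f^2v$, $x^\perp=(-x_2,x_1)$ and $L[\psi]=\int x^\perp\cdot j$. The yrast energy $\mathcal E(\ell)$ is the minimum of $\mathcal E$ at mass $m$ and $L=\ell m$. We fix $\ell\ge0$ and an arbitrarily large $K$, and let $R\to\infty$ with

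$$\Lambda=\ln R,\qquad h=\omega R^2,\qquad 0<h\le K\Lambda .$$

The positive constants $c,C$ depend only on $\ell$ and $K$. All error terms are uniform in $h$ and in the choice of yrast state.

Completing the square gives

$$\mathcal E[\psi]\mp\omega L[\psi]=G[f]+\frac12\int f^2|v\mp\omega x^\perp|^2.\tag{3}$$

The center of mass, with position $X$ and velocity $V$, separates [3,7]. It contributes $m(V^2+\omega^2X^2)/2$ to $\mathcal E$ and $mX^\perp\cdot V$ to $L$. The first is at least $\omega$ times the modulus of the second, with equality on circular orbits. Hence every $\psi$ of mass $m$ satisfies

$$\mathcal E(\ell)\le\mathcal E[\psi]+\omega\,|\ell m-L[\psi]|.\tag{4}$$

Yrast states exist. A minimizing sequence has a subsequence that converges weakly in the energy space and strongly in $L^p$, $2\le p<\infty$. Both functionals in (3) are lower semicontinuous, so the limit makes the right side of (4) at most $\mathcal E(\ell)$. Adjusting its center of mass gives a minimizer.

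A minimizer is smooth where it does not vanish, and it solves

$$-\tfrac12\Delta\psi+\tfrac12\omega^2r^2\psi+\frac{U'(f)}{2f}\psi-\Omega\hat L\psi=\mu\psi .\tag{5}$$

Here $|\Omega|\le\omega$, since by (4) the yrast energy is $\omega$-Lipschitz in $L$. If $\psi$ is an eigenfunction of $\hat L$, we may take $\Omega=0$.

## III. Ground state

Let $g_0$ be the infimum of $G$ at mass $m$, and let $\sigma=\int_0^1\sqrt{2U(t)}\,dt$ be the surface tension. Wrapping the planar profile $f'=-\sqrt{2U}$ around a circle gives $g_0\le2\pi\sigma R+C$. A dilation leaves the kinetic energy unchanged and multiplies $\int U$ and the mass by the same factor. Therefore any function of mass $m'$ has

$$G\ge g_0-C(m-m')_+/R .\tag{6}$$

In this section $f\ge0$ has mass $m$ and $G[f]\le g_0+C\Lambda^2$. We show that it is close to a disk, and that energy stored away from the surface adds to $g_0$.

**Shape.** Let $A(t)$ and $P(t)$ be the area and perimeter of $\{f>t\}$, and let $\delta=P-2\sqrt{\pi A}\ge0$. By (2) and $G\le CR$,

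$$\int|f^2-1_{\{f>1/2\}}|\le CR^{3/2}.$$

With $\epsilon=R^{-1/4}$, the set $\{\epsilon\le f\le1-\epsilon\}$ has area at most $CR/\epsilon^2$. Hence $A(t)=m+O(R^{3/2})$ for $\epsilon\le t\le1-\epsilon$.

The coarea bound $G\ge\int\sqrt{2U}\,P\,dt$ [20] now gives a level $t\in[\frac14,\frac34]$ with $\delta(t)\le C\sqrt R$. By the quantitative isoperimetric inequality [21], a planar set differs from some disk by an area at most $CA^{3/4}\delta^{1/2}$. So for some center $x_0$,

$$\int|f^2-1_{B_R(x_0)}|\le CR^{7/4}.\tag{7}$$

By (7), there are two circles within $R^{7/8}$ of $\partial B_R(x_0)$, one on each side, on which the means of $|f^2-1|$ and of $f^2$, respectively, are $O(R^{-1/8})$. Integrate $\frac12f_r^2+U\ge\sqrt{2U}\,|f_r|$ along the rays between them. The annulus is then seen to hold energy at least $2\pi\sigma R-CR^{7/8}$, which leaves at most $CR^{7/8}$ elsewhere.

Put $w=R/\Lambda^5$. By averaging, choose disks $B\subset B'$ about $x_0$, with radii in $(R-2w,R-w)$ and $(R+w,R+2w)$. We require that their boundaries have line energy $o(1)$, and that the means of $|f^2-1|$ on $\partial B$ and of $f^2$ on $\partial B'$ be $o(1)$. Then $f\to1$ uniformly on $\partial B$ and $f\to0$ uniformly on $\partial B'$.

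**Energy away from the surface.** Let $M=G[f;B]$ and $M'=G[f;B'^c]$. By the coarea and isoperimetric inequalities, $\{f<\frac12\}\cap B$ has area at most $CM^2$, and $\{f>\frac12\}\setminus B'$ has area at most $CM'^2$. Thus

$$\begin{gathered}\int_B(f^2-1)^2\le C(M+M^2),\qquad\int_B|f^2-1|\le C(R\sqrt M+M^2),\\ \int_{B'^c}f^2\le C(M'+M'^2).\end{gathered}\tag{8}$$

Replace $f$ by $1$ in $B$ and by $0$ outside $B'$, interpolating linearly across layers of unit width. The layers cost $o(1)$, so (6) and (8) give

$$M+M'\le C\Lambda^2+C\sqrt M+C(M^2+M'+M'^2)/R .$$

Since $M+M'\le CR^{7/8}$, it follows that $M+M'\le C\Lambda^2$. In particular, the mean $\bar f^2$ of $f^2$ over $B$ is $1+O(\Lambda/R)$.

Repeat the replacement with $\bar f$ in place of $1$, and call the result $\tilde f$. Its mass is $m+O(\sqrt R)$, so $G[\tilde f]\ge g_0-o(1)$. The form of $U$ gives the identity

$$\int_B\big[U(f)-U(\bar f)\big]=\bar f^4\int_B\Big[U(f/\bar f)+\tfrac12n_0\ln\bar f^2\,\big(f^2/\bar f^2-1\big)^2\Big].$$

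The last term contributes $o(1)$, and we obtain

$$G[f]\ge G[\tilde f]+G[f/\bar f;B]+G[f;B'^c]-o(1),\qquad G[\tilde f]\ge g_0-o(1).\tag{9}$$

Applied to a near-minimizer, (9) also supplies a flat-top profile $\tilde f$ with energy $g_0+o(1)$. It is constant for $r<R-3w$ and zero for $r>R+3w$.

## IV. Droplets under rotation without an external potential

We use the disk-growth construction of Sandier and Jerrard [22], in the form of Ref. [23], Theorem 4.2. A finite family of disjoint disks of total radius $s_0$ extends to an increasing family of disjoint disks of total radius $s\ge s_0$. The disks dilate at a common rate, apart from finitely many mergers.

Suppose that $|\hat u|=1$ outside the initial disks, with winding numbers $S_i(s)$ around the disks at stage $s$. A circle of radius $r$ and winding number $S$ carries kinetic energy at least $\pi S^2/r$. Hence

$$\frac12\int|\nabla\hat u|^2\ge\pi\int_{s_0}^{s_1}\sum_iS_i(s)^2\,\frac{ds}s ,\tag{10}$$

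where the left side is taken over the region swept out. The same bound holds inside each final disk separately. A bounded set with smooth boundary of length $P$ can be covered by disjoint disks of total radius at most $P$.

### A. The vortex core

Let $I(b)$ be the infimum of $G[u;B_b]$ with $u=e^{i\theta}$ on $\partial B_b$. Extending $u$ by $e^{i\theta}$ shows that $I(b)/\pi-\ln b$ does not increase with $b$. We define

$$\gamma=\lim_{b\to\infty}\,[I(b)/\pi-\ln b].$$

This limit is finite, by Sandier's level-set argument [22]. Let $P_t$ be the length of $\{|u|=t\}$. Cover $\{|u|\le t\}$ by disks and grow them to total radius $b$. They stay inside $B_{3b}$, so (10), applied to $u/|u|$ for each $t$, gives

$$G[u;B_b]\ge\int_0^1\Big[\sqrt{2U(t)}\,P_t+2\pi t\ln\frac b{3P_t}\Big]dt\ge\pi\ln b-C .$$

The last step is a minimization over $P_t$.

The core profile $|u|=r/\sqrt{r^2+\xi^2}$ of Ref. [6] gives $\gamma\le\frac14-\ln\xi+\frac12n_0\xi^2(\pi^2/3-3)$. The best $\xi$ yields

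$$\gamma\le\tfrac12+\tfrac12\ln(\pi^2/3-3)\approx-0.12 .\tag{11}$$

### B. Trial states with vortices

We identify points with complex numbers. For $k$ points $a_j$ in the unit disk, the bucket energy and angular momentum [13] are

$$W(a)=\sum_j\ln(1-|a_j|^2)+\sum_{i\ne j}\ln\left|\frac{1-\bar a_ia_j}{a_i-a_j}\right|,\qquad\ell_v(a)=\sum_j(1-|a_j|^2).$$

Every pair term in $W$ is positive.

Suppose that $k\le C$, $1-|a_j|\ge c$ and $|a_i-a_j|\ge\Lambda^{-C}$. Multiply the flat-top profile by $e^{i\Theta}$, where

$$\Theta=\sum_j\arg\frac{x-Ra_j}{R-\bar a_jx}.$$

Within a fixed distance $b$ of $Ra_j$, the phase $\Theta$ differs from the local polar angle by an almost constant function. We insert a near-minimizer of $I(b)$ there.

By Green's formula, the flow in $B_R$ outside the cores has energy $\pi[k\ln(R/b)+W]+o(1)$. In the surface layer $|\nabla\Theta|\le C/R$, so this layer changes the flow energy by $O(w/R)$. Restoring the mass by a dilation costs $o(1)$. Letting $b\to\infty$ slowly, we get a state of mass $m$ with

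$$\begin{gathered}G\le g_0+\pi[k(\Lambda+\gamma)+W(a)]+o(1),\\ L=m[\ell_v(a)+O(\Lambda^{-5})],\qquad\int r^2|\psi|^2=\tfrac\pi2R^4[1+O(\Lambda^{-5})].\end{gathered}\tag{12}$$

### C. Lower bound for arbitrary states

We now prove the converse, adapting Ginzburg-Landau methods [22–24] to a potential that also vanishes at zero density. Let $B$ have radius $R-O(w)$ and center $0$. Let $u$ be $C^1$ on $B$ and smooth where it does not vanish, with

$$G[u;B]\le C\Lambda,\qquad\int_B(|u|^2-1)^2\le C\Lambda^4 .\tag{13}$$

Write $L_B$ for the angular momentum of $u$ in $B$.

**Counting vortices.** Put $d=w/\Lambda^2$. By averaging, choose a radius $\rho$ within $w$ of $\partial B$ with three properties:

- The collar $\rho-d<r<\rho$ has energy $O(1/\Lambda)$.
- The circle $r=\rho$ has line energy $O(\Lambda/w)$.
- On this circle $\oint(|u|^2-1)^2=O(\Lambda^4/w)$.

Then $|u|=1+O(\Lambda^C/\sqrt R)$ on the circle. Redefine $u$ for $\rho<r<\rho+d$ to be constant along rays, which costs $O(1/\Lambda)$. Restricting to $B_\rho$ changes $L_B$ by at most $CR\sqrt{Rw\Lambda}=O(m/\Lambda^2)$.

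The coarea formula gives $\eta\in(\Lambda^{-2},2\Lambda^{-2})$ for which $\{|u|=1-\eta\}$ is smooth and has length $O(\Lambda^5)$. Cover $\{|u|\le1-\eta\}$ by disks of total radius $s_0=\Lambda^6$, and grow them to $s_1=d/10$. If the set is empty there are no disks. Define

$$\hat u=u/\max(|u|,1-\eta),$$

and let $\hat j$ be its current. Then

$$|\hat j|\le|\nabla\hat u|\le\frac{|\nabla u|}{1-\eta},\qquad|\hat j-j|\le C\big||u|^2-1\big|\,|\nabla u|.$$

Since $\eta\Lambda\to0$, the factors $1-\eta$ affect energies only by $o(1)$. By (13), $\int|\hat j-j|\le C\Lambda^3$.

The curl of $\hat j$ is supported in the disks. It has total variation $O(\Lambda)$ and integral $2\pi S_i$ over the disk with center $x_i$. So at any stage $s$, and for any Lipschitz $\chi$ vanishing for $r\ge\rho$,

$$-\int\nabla^\perp\chi\cdot\hat j=2\pi\sum_iS_i\,\chi(x_i)+O(s\Lambda\|\nabla\chi\|_\infty).\tag{14}$$

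The choice $\chi=(\rho^2-r^2)_+/2$ gives

$$L_B/m=\sum_iS_i\,(1-|x_i|^2/\rho^2)_++o(1/\Lambda).\tag{15}$$

Let $k$ be the sum of the positive winding numbers at the final stage. At every stage $\sum S_i^2\ge k$, and $\ln(s_1/s_0)=\Lambda-O(\ln\Lambda)$. Hence (10) and (15) give

$$k\le C,\qquad G[u;B]\ge\pi k\Lambda-C\ln\Lambda,\qquad L_B/m\le k+o(1/\Lambda).\tag{16}$$

**Single quantization.** From now on suppose also that

$$G[u;B]\le\pi k\Lambda+C\ln\Lambda.\tag{17}$$

The nonnegative integer $\sum S_i^2-k$ then has integral $O(\ln\Lambda)$ with respect to $ds/s$. It therefore vanishes at some stage $s_2\le\Lambda^C$. At that stage exactly $k$ disks have $S_i=1$ and all others have $S_i=0$.

Call the centers of these $k$ disks $x_j=\rho a_j$. They satisfy $|x_j|\le\rho-d/2$. Otherwise a final disk of nonzero winding number would lie in the region $|r-\rho|<d$, whose energy is $o(1)$, contradicting (10).

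**Separation.** For $s_2\Lambda^2\le b<d/2$ take, in $B_\rho$,

$$\chi_b(x)=\sum_j\ln\frac{|\rho^2-\bar x_jx|}{\rho\max(|x-x_j|,b)} .$$

This function vanishes on $\partial B_\rho$. Its negative Laplacian is a mass $2\pi$ spread uniformly over each circle $|x-x_j|=b$. Being superharmonic, it obeys $\int|\nabla\chi_b|^2\le2\pi\sum_j\chi_b(x_j)$. With (14),

$$\frac12\int_{B_\rho}|\hat j|^2\ge\int\Big(-\nabla^\perp\chi_b\cdot\hat j-\tfrac12|\nabla\chi_b|^2\Big)\ge\pi\sum_{i,j}\ln\frac{\rho|1-\bar a_ia_j|}{\max(|x_i-x_j|,b)}-o(1).\tag{18}$$

Take $b=s_2\Lambda^2$. Every numerator is at least $d/2$, so the diagonal terms already exhaust (17) up to $O(\ln\Lambda)$. Hence $|x_i-x_j|\ge R/\Lambda^C$.

**The constant term.** Consider the circles about the $x_j$ with radii $\Lambda^C<r<R/\Lambda^C$. Except for a set of radii of length $O(s_2)$, they avoid all the disks. Each then has winding number one and line energy at least $(1-\eta)^2\pi/r$.

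These bounds also exhaust (17) up to $O(\ln\Lambda)$. So there is such a radius $b\in(R^{1/8},R^{1/4})$ at which all $k$ line energies are $[\pi+o(1)]/b$.

On each of these circles write $u=|u|e^{i(\theta+\varphi)}$. Then

$$\int\big[(\partial_\theta|u|)^2+(\partial_\theta\varphi)^2+b^2(|u|-1)^2\big]d\theta=o(1).$$

Interpolating $|u|$ to $1$ and $\varphi$ to its mean between the radii $b$ and $2b$ thus costs $\pi\ln2+o(1)$. It follows that

$$G[u;B_b(x_j)]\ge I(2b)-\pi\ln2-o(1)\ge\pi(\ln b+\gamma)-o(1).$$

Inside $B_b(x_j)$ we have $|\nabla\chi_b|\le\Lambda^C/R$. Hence (18) remains true when these $k$ disks are omitted from the integrals. Its right side is now $\pi[k\ln(\rho/b)+W(a)]-o(1)$. Adding the two parts, and using (15) at stage $s_2$, we conclude that (13) and (17) imply

$$G[u;B]\ge\pi[k(\Lambda+\gamma)+W(a)]-o(1),\qquad L_B/m=\ell_v(a)+o(1/\Lambda).\tag{19}$$

## V. Droplets under rotation in a harmonic trap

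### A. Vortex excitation

Define

$$H_k(a)=k(\Lambda+\gamma)+W(a)+h\,|\ell-\ell_v(a)|,\qquad H_0=h\ell .\tag{20}$$

Let $H_*$ be its minimum over $k\ge0$ and over points with $1-|a_j|^2\ge R^{-1/3}$. For every bounded $k$,

$$H_*\le k\Lambda+h(\ell-k)_++C\ln\Lambda .\tag{21}$$

For $k\le\ell$, use a regular polygon of radius $\Lambda^{-1/2}$. For $k>\ell$ and noninteger $\ell$, use $\lceil\ell\rceil$ points with $\ell_v=\ell$. For $k>\ell$ and integer $\ell$, use the bound for $k=\ell$.

Consider a configuration with $H_k(a)\le H_*+1$. Deleting $a_j$ lowers the first two terms of (20) by at least $\frac23\Lambda+\gamma$. It raises the last by at most $h(1-|a_j|^2)$. Therefore

$$k\le C,\qquad1-|a_j|^2\ge\frac1{2K},\qquad k=0\ \text{ if }\ h\le\Lambda/2.\tag{22}$$

By (21) the pair terms are $O(\ln\Lambda)$, so the points are $\Lambda^{-C}$ apart. Thus (12) applies to the minimizing configuration. With (4) and $\omega m=\pi h$, it gives

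$$\mathcal E(\ell)\le g_0+\tfrac\pi4h^2+\pi H_*+o(1).\tag{23}$$

**Lower bound.** Let $\psi$ be a yrast state. By (23), Sec. III applies to $f=|\psi|$, and $\int f^2|v|^2\le C\Lambda^2$. On $B$ write $\psi=\bar fe^{ip\cdot x}u$, with the constant vector $p$ chosen so that $u$ has zero total momentum in $B$. Then $L_B$ does not depend on the origin, and

$$\frac12\int_Bf^2|v\mp\omega x^\perp|^2=\frac12\int_Bf^2|v-p|^2\mp\omega\bar f^2L_B+\frac12\int_Bf^2|p\mp\omega x^\perp|^2 .\tag{24}$$

By (8), the last term is at least

$$\frac{\omega^2}2\min_y\int_Bf^2|x-y|^2=\frac\pi4h^2-o(1).$$

Insert (24) and (9) into (3), once for each sign, and keep the better of the two bounds. The result is

$$\mathcal E(\ell)\ge g_0+\tfrac\pi4h^2+G[u;B]+\omega|\ell m-L_B|+G[f;B'^c]-o(1).\tag{25}$$

Comparison with (23) gives

$$G[u;B]+\omega|\ell m-L_B|\le\pi H_*+o(1).$$

Since $H_*\le h\ell$, this and (8) yield (13). By (16), the second term on the left is at least $\pi h(\ell-k)_+-o(1)$. Then (21) yields (17), and so (19) holds.

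Hence the left side is at least $\pi H_k(a)-o(1)$. The bounds (23) and (25) therefore agree up to $o(1)$, and $G[f;B'^c]=o(1)$. For $\ell=0$ they give $\mathcal E(0)=g_0+\pi h^2/4+o(1)$.

**Localization.** Multiply (5) by $\bar\psi$ and integrate, using $fU'=4U+n_0f^2(f^2-1)$. This gives $\mu=O(R^{-1/2})$. Where $f>0$,

$$\Delta f=U'(f)+\big[|v-\Omega x^\perp|^2+(\omega^2-\Omega^2)r^2-2\mu\big]f .\tag{26}$$

By Kato's inequality, $\Delta f\ge U'(f)-2\mu f$ everywhere, so $f\le1+o(1)$.

The mass outside $B'$ is $o(1)$ by (8). The mean-value inequality for subsolutions then gives $f=o(1)$ beyond unit distance from $B'$. There $\Delta f\ge cf$, so $f$ decays exponentially.

The angular momentum about the center of mass is $\int f^2(x-X)^\perp\cdot(v-p)$. The disk $B$ contributes $\bar f^2L_B$. By the Cauchy-Schwarz inequality, the rest is at most $C\Lambda\sqrt{R^3w}=o(m/\Lambda)$. We have proved the following.

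**Theorem 1.** *As $R\to\infty$,*

$$E(\ell)-E(0)=\pi n_0H_*+o(1).\tag{27}$$

*Every yrast state decays exponentially outside a disk of radius $R+o(R)$ about some point $x_0$. Within a concentric disk of radius $\rho=R-o(R)$, the set $|\psi|\le\frac12$ is covered by disjoint disks of total radius at most $\Lambda^C$. Exactly $k$ of these, centered at $x_0+\rho a_j$, have winding number one, and the others have winding number zero. The configuration satisfies $H_k(a)\le H_*+o(1)$. The center of mass carries angular momentum $\ell-\ell_v(a)+o(1/\Lambda)$ per atom.*

### B. Center of mass excitation

For $k=0$, Theorem 1 still allows a small surface wave, or vortices hidden in the dilute tail. We now exclude both. Let $\ell>0$ and let $\psi$ be a yrast state with $k=0$.

Then $\omega L_B=o(1)$. From (3), (4) and (24),

$$\mathcal E[\psi]-\omega L[\psi]\le\mathcal E(0),\qquad G[f]\le g_0+o(1).\tag{28}$$

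The center of mass carries positive angular momentum, on a circular orbit. Varying the radius of the orbit changes $\mathcal E$ by $\omega\,dL$, so $\Omega=\omega$ in (5).

Both (5) and $\mathcal E-\omega L$ are then invariant under $\psi(x)\mapsto e^{i\omega y^\perp\cdot x}\psi(x-y)$. We use this freedom to bring the droplet to the origin. Elliptic estimates then bound $\psi$ uniformly in $C^{2,\alpha}$ on $B_{2R}$.

**Step 1: the surface is regular.** We claim that

$$|\nabla f|\ge c\qquad\text{wherever }\tfrac14\le f\le0.95 .\tag{29}$$

Otherwise, center $f$ at points that violate (29) and pass to a limit $f_\infty$ as $R\to\infty$. It satisfies $f_\infty(0)\in[\frac14,0.95]$ and $\nabla f_\infty(0)=0$.

The limit minimizes $G$ under compactly supported changes. Indeed, an improvement could be copied into $f$ with a bounded change of mass, contradicting (6) and (28). Thus $f_\infty$ is a bounded stable solution of $\Delta f=U'(f)$ in the plane.

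Such a solution is either constant, or a function of one Cartesian coordinate with nowhere vanishing derivative [25]. A constant with $U>0$ is not a minimizer. Both alternatives are excluded, which proves (29).

**Step 2: one level line is nearly a circle.** Put

$$Q(t)=\oint_{f=t}|\nabla f|,\qquad Q^*(t)=\frac{4\pi A}{|A'|}.$$

Here $Q^*$ is the value of $Q$ for the symmetric decreasing rearrangement $f^*$. The Cauchy-Schwarz inequality gives $Q\ge P^2/|A'|\ge Q^*$. By (29),

$$Q-Q^*\ge c\,\delta(t),\qquad QQ^*\ge cR^2\qquad(\tfrac14\le t\le0.95).\tag{30}$$

Let $t_1$ minimize $\delta$ on $[0.9,0.95]$, and set $\delta_1=\delta(t_1)$ and $D=\{f>t_1\}$. Since $\frac12\int(Q-Q^*)\,dt\le G[f]-G[f^*]=o(1)$, we have $\delta_1=o(1)$.

By (29), $\partial D$ has bounded curvature, so each of its components has length at least $c$. If the longest has length $P_1$, then $4\pi A\le PP_1$. A second component would therefore force $\delta_1\ge c$. Hence $\partial D$ is a single closed curve.

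Move the origin to the centroid of this curve. Let $\tau$ and $\nu$ be its unit tangent and outer normal, and let $R_1=P/2\pi$. Following Hurwitz, expand $x(s)=\sum_{n\ne0}\alpha_ne^{ins/R_1}$ in arc length. Then

$$P^2-4\pi A=4\pi^2\sum n(n-1)|\alpha_n|^2,\qquad\oint|x-R_1\nu|^2=P\sum(n-1)^2|\alpha_n|^2 .$$

Since $(n-1)^2\le2n(n-1)$ for $n\neq0$,

$$\oint(x\cdot\tau)^2\le\oint|x-R_1\nu|^2\le CR^2\delta_1.\tag{31}$$

The function $x/R_1-\nu$ is uniformly Lipschitz in $s$, so (31) makes it uniformly small. Thus $D/R$ is bounded by a radial graph that is $C^1$-close to the unit circle. Integrating $x\cdot\tau$ and using $A=m+O(R^{3/2})$ also gives $|x|=R+O(\sqrt R)$ on $\partial D$.

**Step 3: the flow inside $D$.** The domain $D$ is simply connected and contains no zeros. So $v=\nabla\phi$ there, where we take $\phi$ to have mean zero. Also $|v|\le C$ in $D$. Below, $\|\cdot\|$ is the $L^2(D)$ norm.

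Let $f_1$ solve (26) in $D$ with $v=0$ and boundary value $t_1$. Constant sub- and supersolutions give such a solution with $t_1\le f_1\le1+o(1)$. Its gradient is bounded on $\partial D$, because the curvature is bounded and an exterior disk of fixed radius fits at every boundary point.

Subtract the two equations and test with $f-f_1$. Since $U''\ge c$ in this range, we obtain

$$\|f-f_1\|\le C\|v\|.\tag{32}$$

The function $z=\partial_\theta f_1$ solves $\Delta z=[U''(f_1)+\omega^2r^2-2\mu]z$. Hence $\Delta z^2\ge c_1z^2$ for some constant $c_1>0$. On $\partial D$ we have $|z|\le C|x\cdot\tau|$.

The function $y=f_1-t_1$ is nonnegative and vanishes on $\partial D$. It satisfies $-\Delta y+c_1y\ge c$, because $U'<0$ on $[t_1,1)$. Green's identity for $y$ and $z^2$, together with (31), gives

$$\|z\|^2\le C\oint z^2\le CR^2\delta_1 .$$

Next test $\Delta z^2\ge c_1z^2$ with a radial cutoff whose Laplacian is $O(1/R)$. This improves the bound to $\int z^2\le CR\delta_1$ outside a boundary layer of width $C\sqrt R$.

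The Poincaré and trace inequalities, scaled from $D/R$, bound the $L^2$ norm of $\phi$ by

- $CR\|v\|$ on $D$;
- $CR^{1/2}\|v\|$ on $\partial D$ and on its dilates by factors in $[\frac12,1]$;
- $CR^{3/4}\|v\|$ on the boundary layer, by integrating the previous bound.

Therefore

$$\left|\int_Df_1^2\,\partial_\theta\phi\right|=\left|t_1^2\oint\phi\,x^\perp\!\cdot\nu-2\int_Df_1z\phi\right|\le CR^{7/4}\sqrt{\delta_1}\,\|v\| .$$

By (32), replacing $f_1^2$ by $f^2$ adds at most $CR\|v\|^2$. Since $\omega R^{7/4}\to0$,

$$\frac12\int_Df^2|v-\omega x^\perp|^2\ge\frac{\omega^2}2\int_Dr^2f^2+c\|v\|^2-o(1)\,\delta_1 .\tag{33}$$

**Step 4: the flow outside $D$.** Here we adapt the level-set argument of Erdős's magnetic Faber-Krahn inequality [26], which allows zeros of any kind.

For almost every $t>0$, the field $v$ is smooth and irrotational on the closure of $\{f>t\}$. The total circulation of $v-\omega x^\perp$ around the boundary of this set, holes included, is thus $-2\omega A(t)$. The coarea formula and the Cauchy-Schwarz inequality give

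$$\int_{D^c}|\nabla f|^2+f^2|v-\omega x^\perp|^2\ge\int_0^{t_1}\Big(Q+\frac{4\omega^2t^2A^2}Q\Big)dt .\tag{34}$$

Equality holds for a real, radially decreasing function.

Define such a function $f^\circ$ by prescribing the areas of its level sets:

$$A^\circ(t)=A(t)\quad(t\ge\tfrac14),\qquad A^\circ(t)=A(\tfrac14)\exp\int_t^{1/4}\frac{4\pi\,dt'}{Q(t')}\quad(t<\tfrac14).$$

We compare it with $f$ in three ranges of levels.

For $t<\frac14$, we have $Q^\circ=Q$, and $A^\circ\le A$ because $Q\ge Q^*$. So the integrand of (34) does not increase. The mass that is lost,

$$m_1=\int_0^{1/4}2t\,(A-A^\circ)\,dt,$$

is at most $\int_{f\le1/4}f^2\le CR$. By (2), $\int U$ falls by at least $cm_1$.

For $\frac14<t<t_1$, we have $Q^\circ=Q^*$, and $4\omega^2t^2A^2\le C\Lambda^2\ll QQ^*$. The integrand of (34) therefore falls by at least $\frac12(Q-Q^*)$.

For $t>t_1$, the function $f^\circ$ is the usual rearrangement. It lowers $\int_D|\nabla f|^2$ by at least $\int_{t_1}^{0.95}(Q-Q^*)\,dt$, and it does not raise $\int_Dr^2f^2$.

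By (30), the last two gains add up to at least $c\int_{0.9}^{0.95}\delta\,dt\ge c'\delta_1$. This absorbs the error in (33), and (3) gives

$$\mathcal E[\psi]-\omega L[\psi]\ge\mathcal E[f^\circ]+c\,(m_1+\delta_1+\|v\|^2).\tag{35}$$

**Step 5: equality.** Restoring the mass of $f^\circ$ by a dilation shows that $\mathcal E[f^\circ]\ge\mathcal E(0)-Cm_1/R$. For large $R$, (28) and (35) thus force

$$\delta_1=0,\qquad v=0\ \text{ in }D,\qquad\mathcal E[\psi]-\omega L[\psi]=\mathcal E(0).$$

So $D$ is a disk, $z=0$ and $f=f_1$. Up to a constant phase, $\psi$ is real and radial in $D$.

Every rotation of $\psi$ solves (5) and agrees with $\psi$ in $D$. By unique continuation, $\psi$ is radial everywhere, and the radial equation keeps it real. It has $L=0$ and energy $\mathcal E(0)$, so it is a nonrotating ground state. Undoing the translation, we obtain the following.

**Theorem 2.** *Let $\ell>0$. For all sufficiently large $R$, every yrast state with $k=0$ is, up to a constant phase,*

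$$\psi(x)=e^{i\omega y^\perp\cdot x}f_0(|x-y|),\qquad|y|^2=\ell/\omega,$$

*where $f_0$ is a nonrotating ground state in the trap. Its energy is exactly $E(0)+\omega\ell N$.*

### C. Phase diagram

It remains to minimize (20). By (22) we may take $h\ge\Lambda/2$ and keep the points away from the unit circle. By (21), values $k>\lceil\ell\rceil$ cost an extra $\Lambda-O(\ln\Lambda)$ and never occur.

For $1\le k\le\ell$, the last term of (20) is $h(\ell-k)+h\sum|a_j|^2$. Setting $a_j=y_j/\sqrt h$ gives

$$\min_aH_k=k(\Lambda+\gamma)+h(\ell-k)+\tfrac12k(k-1)\ln h+c_k+o(1),\tag{36}$$

$$c_k=\min_y\Big[\sum_j|y_j|^2-\sum_{i\ne j}\ln|y_i-y_j|\Big].$$

The vortices sit at the points $y_j/\sqrt\omega$ relative to the center of the droplet, so their spacing is set by the oscillator length. A scaling of the $y_j$ shows that $\sum|y_j|^2=k(k-1)/2$ at the minimum. The center of mass therefore carries, per atom,

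$$\ell-k+\frac{k(k-1)}{2h}+o(1/\Lambda).\tag{37}$$

Clearly $c_0=c_1=0$. For $k=2,3$ we use $\sum|y_j|^2\ge k^{-1}\sum_{i<j}|y_i-y_j|^2$ and minimize over each distance separately. This gives $c_2=1-\ln2$, for a pair at distance $\sqrt{2/\omega}$. It also gives $c_3=3-3\ln3$, for an equilateral triangle of side $\sqrt{3/\omega}$.

If $\ell$ has fractional part $\kappa>0$, the value $k=\lceil\ell\rceil$ also competes. We take $K>1/\kappa$. Since $h\to\infty$, the last term of (20) enforces $\ell_v\to\ell$, and

$$\min_aH_k=k(\Lambda+\gamma)+W_\ell+o(1),\qquad W_\ell=\min_{\ell_v(a)=\ell}W(a).\tag{38}$$

For $\ell<1$ we have $W_\ell=\ln\ell$, and the vortex lies at $|a|^2=1-\ell$.

Up to $o(1)$, the difference between consecutive minima in (36) and (38) decreases with $h$, with slope bounded away from zero. It changes sign at

$$h_k=\Lambda+\gamma+(k-1)\ln\Lambda+c_k-c_{k-1}\qquad(1\le k\le\ell),\tag{39}$$

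$$h_k=\frac1\kappa\Big[\Lambda+\gamma+W_\ell-\tfrac12(k-1)(k-2)\ln\frac\Lambda\kappa-c_{k-1}\Big]\qquad(k=\lceil\ell\rceil>\ell).\tag{40}$$

These values increase with $k$, and their spacings diverge. Combining this with Theorems 1 and 2 gives the phase diagram.

**Theorem 3.** *Fix $\ell>0$, $K$ and $\varepsilon>0$. For all sufficiently large $N$ and $0<h=\sqrt e\,N\omega/\pi\le K\Lambda$, the following hold.*

1. *If $h<h_1-\varepsilon$, every yrast state is exactly a center of mass excitation of a nonrotating ground state.*
2. *If $h_k+\varepsilon<h<h_{k+1}-\varepsilon$, with $1\le k\le\lceil\ell\rceil$ and $h_{\lceil\ell\rceil+1}=\infty$, every yrast state has $k$ separate, singly quantized vortices in the sense of Theorem 1.*

The first boundary is Eq. (1). For $\ell=1,2,3$, the cases of Ref. [6], the boundaries are the first $\ell$ of

$$h_1=\Lambda+\gamma,\qquad h_2=h_1+\ln\Lambda+1-\ln2,\qquad h_3=h_1+2\ln\Lambda+2-\ln\tfrac{27}2 .$$

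By (37), the last phase for $\ell=2$ and $\ell=3$ is a mixed state. Its center of mass carries $1/h$ and $3/h$ per atom, respectively, to leading order.

Theorem 1 also excludes a multiply quantized core, and a common hole containing several ghost vortices. Either would be a hole with net winding number greater than one.

These statements are asymptotic, and we have not estimated how large $N$ must be. They do not contradict the phases found numerically for $N$ of a few hundred [6,7], where the radius is only several times the core size. Corrections are substantial there. At $N\approx98.6$, Eqs. (1) and (11) without the error term give $\omega_c\lesssim0.036$ for $\ell\ge1$, whereas Ref. [7] finds the transition at $\omega=0.05$.

## VI. Summary and conclusions

For a large droplet with $\omega=O(\ln N/N)$ and any fixed $\ell$, the yrast problem reduces to minimizing the explicit function (20), with a vanishing error in the total energy. This determines the global minimum, the number of vortices, and the share of angular momentum carried by the center of mass.

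The onset of vortices is not at a constant value of $N\omega$. It grows as $\ln N$, with the coefficient and constant term of Eq. (1). Below it, center of mass excitation is exact. Above it, singly quantized vortices appear at the thresholds (39) and (40). The phases of multiple quantization and of ghost vortices do not survive the limit $N\to\infty$ in this range of $\omega$.

The proofs do not cover small droplets, much stronger traps, angular momenta per atom that grow with $N$, or components with different order parameters.
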